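\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\bf Proof:}}{$\text{ }\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\Ci}{C^\infty}
\newcommand{\cO}{\mathcal O}
\newcommand{\sCR}{s\mathcal C^\infty\mathcal R}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Derived manifolds and simplicial $C^\infty$-rings\\ without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Derived manifolds of finite type, and more generally second countable ones, are known to be described by their simplicial $\Ci$-rings of functions. We give a sheaf-free description of the category of all derived manifolds, with no finiteness, countability or paracompactness assumption. The description is by a full subcategory exactly on those derived manifolds whose classical part is affine. These include all paracompact ones of non-measurable cardinality. Examples show that neither the topology nor the reduced space decides affineness.
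\end{abstract}

\tableofcontents

\section{Introduction}

\underline{Our aim} is to remove the hypothesis of finite type from the theorem of Borisov and Noel \cite{BN11}, without putting another hypothesis in its place. A derived manifold in the sense of Spivak \cite{Sp10} is a Hausdorff space with a homotopy sheaf of simplicial $\Ci$-rings, which is locally the homotopy zero locus of a smooth map $\R^m\to\R^n$. According to \cite{BN11}, the functor $\Gamma$ of global sections identifies those of finite type with a full subcategory of the opposite category of simplicial $\Ci$-rings.

Call the ring of functions on such a zero locus a Koszul ring. Call a homomorphism $\pi_0A\to\R$ a finite point of $A$ if its kernel is a finitely generated ideal. Theorem \ref{Duality} says that $\Gamma$ is an anti-equivalence from {\it all} derived manifolds to the following category. Its objects are the simplicial $\Ci$-rings that are homotopy limits of their Koszul localizations, and its morphisms are those that pull finite points back to finite points. In particular every derived manifold is determined, together with its space of automorphisms, by one simplicial $\Ci$-ring.

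A condition on morphisms cannot be avoided: smooth functions on the long line are eventually constant, and their value at an end is a homomorphism that comes from no point. Theorem \ref{Criterion} finds the exact range in which the condition disappears. The functor $\Gamma$ is fully faithful on maps into $Y$ if and only if the classical part $(Y,\pi_0\cO_Y)$ is an affine $\Ci$-scheme. For paracompact $Y$ this happens if and only if the cardinality of $Y$ is non-measurable. No other functor extending $\R^n\mapsto\Ci(\R^n)$ is fully faithful on a larger class.

One would like a purely topological criterion, and the natural guess is realcompactness. Theorem \ref{Examples} shows that no topological criterion exists: there are two homeomorphic smooth $3$-manifolds of which exactly one is affine. Affineness can also be destroyed by a square-zero thickening. So one may forget the higher homotopy of the structure sheaf, but not its nilpotents.

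\bigskip

\underline{The method} of \cite{BN11} rests on softness, which makes global sections commute with homotopy groups. Without paracompactness this is false. We replace it by an exact sequence
\begin{equation}\label{IntroSequence}
0\to H^1(X,\pi_{k+1}\cO_X)\to\pi_k\Gamma(X)\to H^0(X,\pi_k\cO_X)\to0,
\end{equation}
valid for every derived manifold. The point is that $H^{\geq2}$ vanishes however large $X$ is. Hence every function on the classical part lifts to $X$. The term on the left can be non-zero, but it is killed by functions with small compact support, and so it disappears under localization.

\bigskip

\underline{The contents} are as follows. Section \ref{Spectra} recalls spectra and attaches a derived manifold to any simplicial $\Ci$-ring. Section \ref{Sections} proves (\ref{IntroSequence}) and recovers $X$ from $\Gamma(X)$. Theorems \ref{Duality} and \ref{Criterion} are deduced in Section \ref{Main}, and the examples are built in Section \ref{Prufer}.

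\bigskip

The closest earlier results are the following. Carchedi and Steffens \cite{CS19} extended \cite{BN11} to all homotopically finitely presented rings. Joyce proved that a Hausdorff, Lindel\"of, locally $\Ci$-ringed space with smoothly generated topology is affine, and noted that the Lindel\"of condition is the only one of these that is not necessary (\cite{Jo19}, section 4.8). For the derived theory of affine objects see Nuiten \cite{Nu18} and Steffens \cite{St23}, \cite{St24}, where the affineness criterion again assumes the Lindel\"of property. A derived manifold is Lindel\"of exactly when it is second countable, so that case is not new.

Several ideas come from the study of ordinary manifolds. Mr\v cun \cite{Mr05} and Grabowski \cite{Gr05} proved that $\Ci(M)$ determines an arbitrary Hausdorff manifold $M$, and our finite points are a variant of Grabowski's distinguished ideals. For paracompact ordinary manifolds the criterion in terms of measurable cardinals is in \cite{Gr05}; see also \cite{KMS89}. Proposition \ref{Zeros} adapts a standard argument on countably evaluating homomorphisms (\cite{ABK99}, \cite{KM97}). Proposition \ref{Dimension} rests on the classical fact that flabbiness is a local property \cite{Go58}. The examples combine Pr\"ufer's construction, the special curve lemma of \cite{KM97}, and a diagonal argument in the style of van Douwen \cite{vD92}.

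\section{Simplicial $\Ci$-rings and their spectra}\label{Spectra}

All categories are $\infty$-categories, obtained by simplicial localization, and all limits and colimits are homotopical. Let $\sCR$ be the category of simplicial $\Ci$-rings. A \underline{real point} of a $\Ci$-ring $R$ is a homomorphism of $\R$-algebras $p:R\to\R$. By Hadamard's lemma it commutes with all smooth operations. It is \underline{finite} if the ideal $\ker p$ is finitely generated. Real points of $A\in\sCR$ are by definition those of $\pi_0A$.

An object of $\mathbf{LRS}$ is a topological space $X$ with a presheaf $\cO_X$ of simplicial $\Ci$-rings that satisfies hyperdescent, such that the stalks of $\pi_0\cO_X$ are local with residue field $\R$. Here $\pi_k\cO_X$ denotes the {\it sheaf} of homotopy groups. The mapping spaces are
\begin{equation}\label{Maps}
\Map(X,Y)=\coprod_{\phi:X\to Y}\Map(\cO_Y,\phi_*\cO_X),
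\end{equation}
with $\phi$ continuous. Spivak's category of local $\Ci$-ringed spaces is a full subcategory of this one (\cite{BN11}, section 4). The \underline{classical part} of $X$ is $(X,\pi_0\cO_X)$. For open $V\subseteq X$ we put $\Gamma(V):=\cO_X(V)$.

We use three known facts.
\begin{itemize}
\item[(F1)] (\cite{CS19}, proposition 4.17.) For $a\in\pi_0A$ there is a localization $A\to A\{a^{-1}\}$, such that $\Map(A\{a^{-1}\},C)$ is the union of those components of $\Map(A,C)$ that make $a$ invertible. Its homotopy groups are $\pi_kA\otimes_{\pi_0A}(\pi_0A)\{a^{-1}\}$, where $(\pi_0A)\{a^{-1}\}$ is the usual localization of a $\Ci$-ring.
\item[(F2)] (\cite{CS19}, section 4; \cite{Nu18}, section 5.1; \cite{St23}, section 3.) The functor $\Gamma:\mathbf{LRS}\to\sCR^{op}$ has a right adjoint $\Sp$. The classical part of $\Sp A$ is Dubuc's spectrum of $\pi_0A$ \cite{Du81}: its points are the real points of $A$, and the sets $D(a)=\{p:p(a)\neq0\}$ form a basis of the topology. The open subspace $D(a)$ is $\Sp(A\{a^{-1}\})$, and $\Sp\,\Ci(\R^n)=\R^n$.\footnote{If $\Sp A$ is constructed using ordinary descent, one passes to its hypercompletion. This does not change maps from objects of $\mathbf{LRS}$. It does not change the spectra in (F3) at all, since they have finite covering dimension.}
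\item[(F3)] (\cite{CS19}, corollary 4.45; \cite{Nu18}, example 5.1.30.) If $B$ is homotopically finitely presented, then $B\to\Gamma(\Sp B)$ is an equivalence.
\end{itemize}

For a smooth map $f:\R^m\to\R^n$ let $K(f)$ be the pushout of
\begin{equation}
\R\overset{\ev_0}\longleftarrow\Ci(\R^n)\overset{f^*}\longrightarrow\Ci(\R^m).
\end{equation}
A \underline{Koszul ring} is one that is equivalent to some $K(f)$. Such rings are homotopically finitely presented, and $\pi_0K(f)=\Ci(\R^m)/(f_1,\dots,f_n)$. More generally, the homotopy groups of $K(f)$ are the Koszul homology of $f$ (\cite{Sp10}, section 8; \cite{CS19}, section 4). By (F2), $\Sp K(f)$ is the homotopy zero locus of $f$. We call it a \underline{local model}.

A \underline{derived manifold} is a Hausdorff object of $\mathbf{LRS}$ that is covered by open local models. Nothing else is assumed, and the dimension may vary. Derived manifolds form a full subcategory $\mathbf{dMan}$. We call one \underline{affine} if it is equivalent to $\Sp A$ for some $A\in\sCR$.\footnote{In \cite{Sp10} and \cite{BN11} the word ``affine'' is reserved for local models.}

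\smallskip

A localization of a Koszul ring is Koszul. Indeed, if $a\in\pi_0K(f)$ is represented by $g\in\Ci(\R^m)$, then $K(f)\{a^{-1}\}\simeq K(f,tg-1)$, where $t$ is a new variable. This is because, in any simplicial $\Ci$-ring, the space of solutions of $tg=1$ is contractible if $g$ is invertible and empty otherwise.

A \underline{chart} of $A\in\sCR$ is a localization $A\to A\{a^{-1}\}$ whose target is Koszul. By (F1), mapping spaces under $A$ between charts are empty or contractible, so the charts form a poset $Ch(A)$. Let $X(A)\subseteq\Sp A$ be the union of the corresponding open sets $D(a)$.

\begin{proposition}\label{Charts} For every $A\in\sCR$ the space $X(A)$ is a derived manifold, and there is an equivalence under $A$
\begin{equation}\Gamma(X(A))\simeq\holim_{B\in Ch(A)}B.\end{equation}
\end{proposition}
\begin{proof} Distinct real points differ on some element of $\pi_0A$, so $\Sp A$ is Hausdorff. By (F2), $X(A)$ is covered by local models.

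Let $\mathcal V$ be the poset of open sets $D(a)$ that come from charts. By (F3), for such a set the map $A\to\Gamma(D(a))$ is the chart $A\to A\{a^{-1}\}$. A map $A\{a^{-1}\}\to A\{b^{-1}\}$ under $A$ forces $D(b)\subseteq D(a)$. Hence $\Gamma$ identifies $\mathcal V^{op}$ with $Ch(A)$.

Since localizations of Koszul rings are Koszul, $\mathcal V$ is closed under pairwise intersections. It is therefore cofinal in the covering sieve of $X(A)$ that it generates, and the formula follows from descent.\end{proof}

\smallskip

We call $A$ a \underline{manifold ring} if $A\to\holim_{B\in Ch(A)}B$ is an equivalence. A morphism $\phi:A\to A'$ is \underline{admissible} if $p\circ\pi_0\phi$ is finite for every finite point $p$ of $A'$. Let $\mathcal M\subset\sCR$ be the subcategory of manifold rings and admissible morphisms; its mapping spaces are unions of components of those in $\sCR$. The definition of $\mathcal M$ involves no sheaves.

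\section{Global sections on derived manifolds}\label{Sections}

Throughout this section $X$ is an arbitrary derived manifold, and
\begin{equation}R(X):=H^0(X,\pi_0\cO_X).\end{equation}
Every $x\in X$ gives an evaluation $\ev_x:R(X)\to\R$, and $r(x):=\ev_x(r)$ is a continuous function of $x$. Zeros of $r$ are zeros of this function. The support of $r$ is its support as a section of a sheaf.

\subsection{Homotopy groups}

\begin{proposition}\label{Dimension} Let $G$ be a sheaf of $\pi_0\cO_X$-modules.
\begin{itemize}
\item[1.] If $V$ is an open subset of an open local model, then $H^i(V,G)=0$ for $i\geq1$.
\item[2.] For every open $V\subseteq X$ we have $H^i(V,G)=0$ for $i\geq2$.
\item[3.] If $e\in R(X)$ has compact support contained in an open local model $U$, then $e\cdot H^1(X,G)=0$.
\end{itemize}\end{proposition}
\begin{proof} In the first case $V$ is closed in an open set $W\subseteq\R^m$, and the direct image of $G|_V$ is a sheaf of $\Ci_W$-modules. Such sheaves are acyclic.

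For the second claim embed $G$ in a flabby sheaf $F$ and put $Q:=F/G$. It is enough to show that $Q$ is flabby. Let $s$ be a section of $Q$ over an open set. By Zorn's lemma $s$ has a maximal extension, defined on an open set $W$. Let $U$ be any open local model. By the first claim $s|_{U\cap W}$ lifts to $F$. The lift extends to $U$, hence so does $s|_{U\cap W}$, and therefore $s$ extends to $U\cup W$. By maximality $U\subseteq W$. Thus $W=X$.

Finally, let $j:U\to X$ be the inclusion. Multiplication by $e$ factors as $G\to j_*j^*G\to G$, where the second map multiplies by $e$ and extends by zero. This makes sense because compact subsets of $X$ are closed. By the Leray spectral sequence $H^1(X,j_*j^*G)$ embeds in $H^1(U,G)=0$.\end{proof}

\begin{proposition}\label{Sequence} For every open $V\subseteq X$ and every $k\geq0$ there is a natural exact sequence of $\pi_0\Gamma(X)$-modules
\begin{equation}\label{MainSequence}
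0\to H^1(V,\pi_{k+1}\cO_X)\to\pi_k\Gamma(V)\to H^0(V,\pi_k\cO_X)\to0,
\end{equation}
where $\pi_0\Gamma(X)$ acts on the outer terms through $R(X)$. In particular $\pi_0\Gamma(X)\to R(X)$ is surjective, and its kernel has square zero.\end{proposition}
\begin{proof} Let $F$ be the sheafification of the Moore complex of $\cO_X$, considered in the derived category of sheaves of vector spaces. Its cohomology sheaves are $\mathcal H^{-k}F=\pi_k\cO_X$. The connective truncation of $V\mapsto R\Gamma(V,F)$ satisfies hyperdescent and receives a local weak equivalence from $\cO_X$. This map is then an objectwise equivalence \cite{DHI04}, so $\pi_k\Gamma(V)=\mathbb H^{-k}(V,F)$ for $k\geq0$.

Put $F_n:=\tau^{\geq-n}F$. These complexes are bounded, and by Proposition \ref{Dimension} their hypercohomology spectral sequences have only two columns. So for every integer $k$ we have exact sequences
\begin{equation}
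0\to H^1(V,\mathcal H^{-k-1}F_n)\to\mathbb H^{-k}(V,F_n)\to H^0(V,\mathcal H^{-k}F_n)\to0.
\end{equation}
Hence the tower $\{\mathbb H^{-k}(V,F_n)\}_n$ is constant for $n\geq k+1$, for all $V$ at once. Let $\widehat F:=\holim F_n$. The Milnor sequence gives $\mathbb H^{-k}(V,\widehat F)\cong\mathbb H^{-k}(V,F_{k+1})$. Sheafifying in $V$, we see that $F\to\widehat F$ is a quasi-isomorphism. This proves (\ref{MainSequence}).

A vertex of $\Gamma(X)$ acts on $F$ by a chain map, and the construction is natural with respect to such maps. This gives the statement on module structures. The kernel of $\pi_0\Gamma(X)\to R(X)$ is $H^1(X,\pi_1\cO_X)$, so it acts on itself by zero.\end{proof}

\smallskip

It follows that $\Gamma(X)$ and $R(X)$ have the same real points. We use the notation $\ev_x$ for both rings, and for $a\in\pi_0\Gamma(X)$ we put $X_a:=\{x\in X:a(x)\neq0\}$.

\begin{proposition}\label{Local} Let $U\subseteq X$ be an open local model, and let $x\in U$. There is $a\in\pi_0\Gamma(X)$ with $x\in X_a\subseteq U$, such that restriction induces an equivalence
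\begin{equation}\Gamma(X)\{a^{-1}\}\longrightarrow\Gamma(U)\{a^{-1}\}.\end{equation}
Moreover, $\ev_x$ is a finite point of $\Gamma(X)$.\end{proposition}
\begin{proof} Write $U=\Sp K(f)$, a closed subset of $\R^m$. Choose compactly supported $\alpha,\beta\in\Ci(\R^m)$ with $\alpha(x)\neq0$ and $\alpha\beta=\alpha$. They define sections of $\pi_0\cO_X$ on $U$ with compact support. Extend these by zero, and use Proposition \ref{Sequence} to lift them to $a,e\in\pi_0\Gamma(X)$ respectively.

We claim that for all $k\geq 0$ restriction gives an isomorphism
\begin{equation}\label{Quotients}
\pi_k\Gamma(X)/(1-e)\pi_k\Gamma(X)\longrightarrow\pi_k\Gamma(U)/(1-e)\pi_k\Gamma(U).
\end{equation}
Put $G:=\pi_k\cO_X$. By Proposition \ref{Dimension}, $e$ kills $H^1(X,\pi_{k+1}\cO_X)$, so this submodule is contained in $(1-e)\pi_k\Gamma(X)$. Also $\pi_k\Gamma(U)=H^0(U,G)$. Thus (\ref{Quotients}) is the restriction $H^0(X,G)\to H^0(U,G)$, taken modulo $1-e$. Multiplication by $e$, followed by extension by zero, is a linear map in the opposite direction. Both composites are multiplication by $e$, which is the identity modulo $1-e$. This proves the claim.

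Let $T$ be the $\Ci$-ring that appears on both sides of (\ref{Quotients}) for $k=0$. The element $a(1-e)$ vanishes in $R(X)$, so it lies in $H^1(X,\pi_1\cO_X)$, which is killed by $a$. Hence $a^2(1-e)=0$, and $1-e$ becomes zero once $a$ is inverted. By (F1), the $k$-th homotopy groups of the two localizations are therefore obtained from the two sides of (\ref{Quotients}) by applying $-\otimes_TT\{a^{-1}\}$. So they are isomorphic.

Since $e(x)=1$, the point $\ev_x$ factors through $T$. By (F3), $T$ is a quotient of $\Ci(\R^m)$. By Hadamard's lemma the kernel of $\ev_x$ on $T$ has $m$ generators. Their lifts, together with $1-e$, generate the kernel on $\pi_0\Gamma(X)$.\end{proof}

\subsection{Points}

\begin{proposition}\label{Zeros} Let $p$ be a real point of $R(X)$.
\begin{itemize}
\item[1.] Every countable subset of $\ker p$ has a common zero in $X$.
\item[2.] If the zero set of some $r\in\ker p$ is Lindel\"of, then $p$ is an evaluation.
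\end{itemize}\end{proposition}
\begin{proof} The stalks of $\pi_0\cO_X$ are local, so an element of $R(X)$ without zeros is invertible. Taking sums of squares, we see that finite subsets of $\ker p$ have common zeros. In particular $p(r)$ is a value of $r$, for every $r\in R(X)$.

Suppose that $r_1,r_2,\ldots\in\ker p$ have no common zero. Choose a smooth $\chi\geq0$ on $\R$, supported in $[-1,1]$, with $\chi(0)=1$. Put
\begin{equation}\rho_n:=\chi\big(n(r_1^2+\dots+r_n^2)\big),\end{equation}
so that $p(\rho_n)=1$. Every point of $X$ has a neighborhood on which $n(r_1^2+\dots+r_n^2)>2$ for all large $n$. For such $n$ the germs of $\rho_n$ vanish on this neighborhood: if $\kappa$ is smooth, zero on $[-1,1]$ and positive on $(2,\infty)$, then $\chi\kappa=0$, while $\kappa(n(r_1^2+\dots+r_n^2))$ is invertible there. So $\rho:=\sum\rho_n$ is a locally finite sum and belongs to $R(X)$. For every $N$ the values of $\rho-\rho_1-\dots-\rho_N$ are non-negative. Hence $p(\rho)\geq N$ for all $N$, which is absurd.

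If $p$ is not an evaluation, then for every $x$ there is $r_x\in\ker p$ with $r_x(x)\neq0$. If the zero set of $r\in\ker p$ were Lindel\"of, then $r$ and countably many of the $r_x$ would have no common zero. This contradicts the first claim.\end{proof}

\begin{proposition}\label{Unit} The unit $\eta_X:X\to\Sp\,\Gamma(X)$ is an equivalence onto an open subspace. This subspace is the set of finite points of $\Gamma(X)$, and it is also equal to $X(\Gamma(X))$.\end{proposition}
\begin{proof} Let $U$ and $a$ be as in Proposition \ref{Local}. By (F3) the unit $\eta_U$ is an equivalence. Using (F2) we obtain equivalences
\begin{equation}
X_a=U_a\longrightarrow\Sp(\Gamma(U)\{a^{-1}\})\longrightarrow\Sp(\Gamma(X)\{a^{-1}\})=D(a),
\end{equation}
whose composite is the restriction of $\eta_X$. We have $X_a=\eta_X^{-1}(D(a))$, and these sets cover $X$. So $\eta_X$ is an equivalence onto the union of these $D(a)$.

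Evaluations are finite by Proposition \ref{Local}. Conversely, if $p$ is finite, the generators of $\ker p$ have a common zero $x$. Then $\ker p\subseteq\ker\ev_x$, and so $p=\ev_x$.

The rings $\Gamma(U)\{a^{-1}\}$ are Koszul, so the image of $\eta_X$ lies in $X(\Gamma(X))$. Conversely, suppose that $\Gamma(X)\{b^{-1}\}$ is Koszul and $p(b)\neq0$. The $\Ci$-ring $(\pi_0\Gamma(X))\{b^{-1}\}$ is finitely generated, and it is generated by $b^{-1}$ and the image of $\pi_0\Gamma(X)$. Hence it is generated by $b^{-1}$ and finitely many $r_i\in\pi_0\Gamma(X)$. By Proposition \ref{Zeros} there is $x\in X$ with $b(x)=p(b)$ and $r_i(x)=p(r_i)$ for all $i$. Both $p$ and $\ev_x$ extend to the localization, and the extensions agree on generators. So $p=\ev_x$.\end{proof}

\section{Derived manifolds as simplicial $\Ci$-rings}\label{Main}

\subsection{Arbitrary derived manifolds}

We can now assemble the results of Sections \ref{Spectra} and \ref{Sections}.

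\begin{theorem}\label{Duality} Global sections give an equivalence $\Gamma:\mathbf{dMan}\to\mathcal M^{op}$ between the category of all derived manifolds and the opposite of the category of manifold rings and admissible morphisms. The inverse sends $A$ to $X(A)$. In particular, the space of equivalences $X\to Y$ is equivalent to the space of all equivalences $\Gamma(Y)\to\Gamma(X)$ in $\sCR$.\end{theorem}
\begin{proof} By Proposition \ref{Unit}, $\eta_X$ identifies $X$ with $X(\Gamma(X))$. By the triangle identity, the canonical map $\Gamma(X)\to\Gamma(X(\Gamma(X)))$ is then an equivalence. So $\Gamma(X)$ is a manifold ring, by Proposition \ref{Charts}. The same proposition shows that $A\simeq\Gamma(X(A))$ for every manifold ring $A$.

On mapping spaces $\Gamma$ is the composite
\begin{equation}
\Map(X,Y)\longrightarrow\Map(X,\Sp\,\Gamma(Y))\simeq\Map(\Gamma(Y),\Gamma(X)).
\end{equation}
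Since $\eta_Y$ is an open embedding, (\ref{Maps}) shows that the first arrow is an equivalence onto the components of those maps that send all points of $X$ into $\eta_Y(Y)$. The map corresponding to $\phi:\Gamma(Y)\to\Gamma(X)$ sends $x$ to $\ev_x\circ\pi_0\phi$. By Proposition \ref{Unit}, applied to both $X$ and $Y$, all these points lie in $\eta_Y(Y)$ exactly when $\phi$ is admissible. The last statement follows because equivalences are admissible.\end{proof}

\smallskip

The Hausdorff axiom is necessary here, since the line with two origins has the same ring of functions as $\R$. Intersections are still obtained from ordinary homotopy pushouts, in the following way.

\begin{proposition} Let $X_1\to\R^n\leftarrow X_2$ be morphisms of derived manifolds, and let $P$ be the pushout of $\Gamma(X_1)\leftarrow\Ci(\R^n)\to\Gamma(X_2)$ in $\sCR$. Then $X_1\times_{\R^n}X_2\simeq X(P)$.\end{proposition}
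\begin{proof} By (F2) and Proposition \ref{Unit}, the fibre product is the open subspace of $\Sp P$ formed by the real points that restrict to evaluations on both $\Gamma(X_i)$.

Take charts $\Gamma(X_i)\{a_i^{-1}\}\simeq K(f_i)$, and represent the two maps to $\R^n$ by smooth maps $g_i$ on the ambient Euclidean spaces. Then $P\{(a_1a_2)^{-1}\}\simeq K(f_1,f_2,g_1-g_2)$. So the fibre product lies in $X(P)$.

Conversely, let $P\{b^{-1}\}$ be Koszul and $p(b)\neq0$. The $\Ci$-ring $\pi_0P$ is generated by the images of the $\pi_0\Gamma(X_i)$. So we can choose finite sets $S_i\subseteq\pi_0\Gamma(X_i)$, containing the coordinates of the maps to $\R^n$, such that $b$ is a smooth function of $S_1\cup S_2$, and $S_1\cup S_2\cup\{b^{-1}\}$ generates $\pi_0P\{b^{-1}\}$. By Proposition \ref{Zeros} there are $x_i\in X_i$ with $\ev_{x_i}=p$ on $S_i$. Then $(x_1,x_2)$ is a point of the fibre product, and it equals $p$.\end{proof}

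\subsection{Affine derived manifolds}

It remains to decide when admissibility is automatic.

\begin{proposition}\label{Affine} For a derived manifold $Y$ the following are equivalent.
\begin{itemize}
\item[1.] $\Map(X,Y)\to\Map(\Gamma(Y),\Gamma(X))$ is an equivalence for all $X\in\mathbf{dMan}$.
\item[2.] $Y$ is affine.
\item[3.] The classical part of $Y$ is the spectrum of a $\Ci$-ring.
\item[4.] Every real point of $R(Y)$ is an evaluation.
\end{itemize}\end{proposition}
\begin{proof} The rings $R(Y)$ and $\Gamma(Y)$ have the same real points. So 4 implies that $\eta_Y$ is an equivalence (Proposition \ref{Unit}), which gives 1 and 2. Taking $X=\R^0$ shows that 1 implies 4. By (F2), 2 implies 3.

Assume that the classical part is the spectrum of $T$, and let $p$ be a real point of $R(Y)$. Its pullback along $T\to R(Y)$ is a point $y\in Y$. Choose $t\in T$ such that $D(t)$ contains $y$ and lies in an open local model. The element $t-t(y)$ belongs to $\ker p$. Its zero set lies in $D(t)$, and is therefore second countable. By Proposition \ref{Zeros}, $p$ is an evaluation.\end{proof}

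\begin{proposition}\label{Fibres} Let $X\to Y$ be a morphism of derived manifolds with Lindel\"of fibres. If $Y$ is affine, so is $X$.\end{proposition}
\begin{proof} A real point $p$ of $R(X)$ pulls back to an evaluation $\ev_y$ on $\pi_0\Gamma(Y)$. Let $r$ be the sum of squares of a finite set of generators of $\ker\ev_y$. Since $\eta_Y$ is injective, $y$ is the only zero of $r$. The pullback of $r$ lies in $\ker p$, and its zero set is the fibre over $y$. Apply Proposition \ref{Zeros}.\end{proof}

\smallskip

Recall that a cardinal is \underline{non-measurable} if every countably complete ultrafilter on it is principal, that is, if it is smaller than every measurable cardinal. The non-measurable cardinals include the continuum $\mathfrak c$, and they are closed under products and under passing to smaller cardinals (\cite{GJ60}, 12.5).

\begin{theorem}\label{Criterion}\ 
\begin{itemize}
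\item[1.] A derived manifold is affine if and only if its classical part is affine.
\item[2.] A paracompact derived manifold is affine if and only if its cardinality is non-measurable.
\item[3.] $\Gamma$ identifies affine derived manifolds with the full subcategory of $\sCR^{op}$ on the manifold rings all of whose real points are finite.
\item[4.] If a full subcategory $\mathcal D\subseteq\mathbf{dMan}$ contains all $\R^n$ and admits a fully faithful functor to $\sCR^{op}$ extending $\R^n\mapsto\Ci(\R^n)$, then all objects of $\mathcal D$ are affine.
\end{itemize}\end{theorem}
\begin{proof} Claims 1 and 3 follow from Theorem \ref{Duality} and Propositions \ref{Unit} and \ref{Affine}.

Let $Y$ be paracompact. Being locally compact, it is a disjoint union of non-empty open Lindel\"of subspaces $Y_i$, $i\in I$ (\cite{En89}, 5.1.27). Consider $I$ as a $0$-dimensional manifold. There is a morphism $Y\to I$ with fibres $Y_i$, and a choice of points gives an injective morphism $I\to Y$. By Proposition \ref{Fibres}, $Y$ is affine if and only if $I$ is. All real points of $R(I)=\R^I$ are evaluations if and only if $|I|$ is non-measurable (\cite{GJ60}, 12.2). Since $|I|\leq|Y|\leq\mathfrak c\cdot|I|$, we obtain claim 2.

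Let $\Phi$ be a functor as in claim 4. Naturally in $Y\in\mathcal D$ and in $\R^n$ we have
\begin{equation}\Map(\Ci(\R^n),\Phi(Y))\simeq\Map(Y,\R^n)\simeq\Map(\Ci(\R^n),\Gamma(Y)).\end{equation}
A simplicial $\Ci$-ring $A$ is determined by the functor $\R^n\mapsto\Map(\Ci(\R^n),A)$, so $\Phi\simeq\Gamma$. Fullness on maps $\R^0\to Y$ now gives condition 4 of Proposition \ref{Affine}.\end{proof}

\smallskip

Derived manifolds of finite type are second countable, so they fall under claims 2 and 3. The proofs of Theorems \ref{Duality} and \ref{Criterion} use only that Koszul rings are homotopically finitely presented, include the $\Ci(\R^n)$, and are stable under localization. Both theorems therefore remain true if Koszul rings are replaced, in all definitions, by arbitrary homotopically finitely presented rings, as in \cite{CS19}.

\section{Manifolds of Pr\"ufer type}\label{Prufer}

We now show that the classical part in Theorem \ref{Criterion} cannot be replaced by the underlying topological space or by the reduced space.

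Let $H:=\R^2\times(0,\infty)$, and identify $\R^2$ with its boundary plane. The last coordinate will be called the height and denoted by $y$. For $f\in\Ci(H)$ let $E(f)$ be the set of those $b\in\R^2$ for which $f$ is not constant on any half-ball centered at $b$. This set is closed, so it is either countable or of cardinality $\mathfrak c$.

Call $f$ \underline{tame} if $E(f)$ is countable. In this case $\R^2-E(f)$ is connected, so $f$ takes one and the same value $c(f)$ near all of its points. Tame functions form a subalgebra of $\Ci(H)$, and $c$ is a homomorphism from this subalgebra to $\R$.

There are only $\mathfrak c$ pairs $(f,g)$ of smooth functions on $H$. By transfinite recursion we can therefore choose, for every pair in which $f$ is not tame, a point
\begin{equation}b(f,g)\in E(f),\end{equation}
in such a way that different pairs get different points.

\begin{proposition}\label{Curves} For every $b\in\R^2$ there is a smooth curve $\gamma_b=(\psi_b,h_b):\R\to\R^2\times\R$, such that $\gamma_b(t)=b$ for $t\leq0$, the function $h_b$ restricts to a diffeomorphism of $(0,\infty)$, and
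\begin{equation}\label{Oscillation}
f(\gamma_b(2^{-n}))\neq f(\gamma_b(2^{-n-1}))\quad\text{for all }n\geq1,\text{ if }b=b(f,g).
\end{equation}\end{proposition}
\begin{proof} Let $\mu(t):=te^{-1/t}$ for $t>0$ and $\mu(t):=0$ for $t\leq 0$. Let $\nu:=(0,0,1)$. If $b$ is not one of the chosen points, put $\gamma_b(t):=b+\mu(t)\nu$.

Let $b=b(f,g)$. Since $b\in E(f)$, we can choose inductively points $z_n\in H$ of decreasing heights, with $|z_n-b|\leq2^{-n^2}$ and $f(z_n)\neq f(z_{n+1})$. There are $\delta_n>0$ such that the inequalities $f(z_n)\neq f(z_{n+1})$ persist if each $z_n$ is raised by at most $\delta_n$. Choose $\epsilon_n>0$ with $\sum_{n>m}\epsilon_n\leq\delta_m$ for all $m\geq1$. Choose a smooth non-decreasing $\theta$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Put
\begin{equation}
\gamma_b(t):=b+\sum_{n\geq1}\theta(2^nt)(z_n-z_{n+1})+\sum_{n\geq1}\epsilon_n\,\mu(t-2^{-n})\,\nu.
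\end{equation}
Both series converge locally uniformly with all derivatives, and they vanish for $t\leq0$. The height of the first is non-decreasing. The height of the second is unbounded and has positive derivative for $t>0$. Finally, $\gamma_b(2^{-m})$ is obtained by raising $z_m$ by at most $\delta_m$, which gives (\ref{Oscillation}).\end{proof}

\smallskip

Define smooth maps $\tau_b:\R^2\times\R\to\R^3$ by
\begin{equation}\tau_b(u,t):=(\psi_b(t)+h_b(t)u,\ h_b(t)).\end{equation}
Each of them maps $\{t>0\}$ diffeomorphically onto $H$ and collapses $\{t\leq0\}$ to $b$. For every $b\in\R^2$ take a copy $U_b$ of $\R^3$, with origin $o_b$, and glue it to $H$ along $\tau_b|_{\{t>0\}}$. Denote the result by $M$. The $U_b$ cover $M$, and any two of them meet in $H$.

The $\tau_b$ combine into a smooth map $\tau:M\to\R^3$. Two points of $M$ either have different images under $\tau$ or lie in a common $U_b$. So $M$ is a connected Hausdorff smooth manifold. It is not paracompact, since it is connected and the $o_b$ form an uncountable closed discrete set. Note that $\gamma_b(t)\in H$ tends to $o_b$ in $M$ as $t\to0^+$.

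\begin{theorem}\label{Examples} The manifold $M$ is affine, and $H^1(M,\Ci_M)\neq0$. Moreover:
\begin{itemize}
\item[1.] there is a smooth manifold $M'$, homeomorphic to $M$, that is not affine;
\item[2.] there is a derived manifold $M''$, whose structure sheaf is an ordinary square-zero extension of $\Ci_M$, that is not affine.
\end{itemize}\end{theorem}
\begin{proof} The non-empty fibres of $\tau$ are points and closed half-spaces. So $M$ is affine by Proposition \ref{Fibres}.

For $S\subseteq\R^2$ define $g_b\in\Ci(H)$ to be $1/y$ if $b\in S$ and $0$ otherwise. The differences $g_b-g_{b'}$ form a \v Cech cocycle for the cover $\{U_b\}$. Suppose it is the coboundary of functions $k_b\in\Ci(U_b)$. Then $g:=g_b-k_b|_H$ does not depend on $b$, and $S$ is the set of those $b$ for which $g$ has no smooth extension to $U_b$. There are $2^{\mathfrak c}$ sets $S$ and only $\mathfrak c$ functions $g$. So some of these cocycles are not coboundaries, and $H^1(M,\Ci_M)\neq0$.

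\smallskip

To construct $M'$, let $b=b(f,g)$, and let $d_n>0$ be the absolute difference of the two sides of (\ref{Oscillation}). Choose a strictly decreasing sequence $s_n\to0$ with $s_n\leq d_n/n$. Choose a homeomorphism $\sigma_b$ of $\R$ that is the identity on $(-\infty,0]$, restricts to a diffeomorphism of $(0,\infty)$, and sends $s_n$ to $2^{-n}$. For all other $b$ let $\sigma_b$ be the identity. Glue $M'$ in the same way as $M$, using the maps $\tau_b(u,\sigma_b(t))$. The maps $(u,t)\mapsto(u,\sigma_b(t))$ assemble into a homeomorphism $M'\to M$.

For $b=b(f,g)$, the difference quotient of $f\circ\gamma_b\circ\sigma_b$ on $[s_{n+1},s_n]$ has absolute value at least $n$. Hence $f$ does not extend smoothly to $M'$. This applies to every $f$ that is not tame, so every $F\in\Ci(M')$ has a tame restriction to $H$. We obtain a real point
\begin{equation}p(F):=c(F|_H).\end{equation}
By continuity $p(F)=F(o_b)$ for all but countably many $b$. Given $x\in U_{b_0}$, take $F$ with compact support in $U_{b_0}$ and $F(x)=1$. Then $F(o_b)=0$ for $b\neq b_0$, so $p(F)=0$. Thus $p$ is not an evaluation, and $M'$ is not affine.

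\smallskip

To construct $M''$, equip $H$ and each $U_b\subset M$ with the sheaf $\Ci[\varepsilon]/(\varepsilon^2)$. Then $U_b$ becomes the homotopy zero locus of the function $\varepsilon^2$ on $\R^3\times\R$, because the Koszul complex of a non-zero-divisor has no higher homology. Given vector fields $v_b$ on $H$, glue these sheaves so that the section $f+\varepsilon g$ on $H$ is written as
\begin{equation}f+\varepsilon(g+v_bf)\end{equation}
in the sheaf on $U_b$. By the chain rule this is an isomorphism of sheaves of $\Ci$-rings over $H$. The result is a derived manifold $M''$ whose structure sheaf is a square-zero extension of $\Ci_M$.

We choose the $v_b$ as follows. Let $b=b(f,g)$. By (\ref{Oscillation}) there are $t_n\in(2^{-n-1},2^{-n})$ such that $df\neq0$ at $w_n:=\gamma_b(t_n)$. The $w_n$ are distinct and form a closed discrete subset of $H$. So there is $v_b$ with $(g+v_bf)(w_n)=n$ for all $n$. For all other $b$ put $v_b:=0$.

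Since $w_n\to o_b$, the section $f+\varepsilon g$ does not extend to $U_{b(f,g)}$. Hence every element of $R(M'')$ restricts on $H$ to some $f+\varepsilon g$ with $f$ tame, and sending it to $c(f)$ defines a real point. The argument with compact supports used for $M'$ shows that this point is not an evaluation. So $M''$ is not affine.\end{proof}

\smallskip

Being affine, $M$ is closed in a power of $\R$. Thus $M'$ is realcompact, although not every real point of $\Ci(M')$ is an evaluation.

Finally, let $Y$ be the homotopy zero locus of the zero function on $M$. Its classical part is $M$, so $Y$ is affine by Theorem \ref{Criterion}. Since $\pi_1\cO_Y\cong\Ci_M$, the sequence (\ref{MainSequence}) shows that $\pi_0\Gamma(Y)$ contains non-zero elements all of whose germs vanish. So the first term of (\ref{MainSequence}) does occur, and the germ determined rings used in \cite{BN11} do not suffice even for affine derived manifolds.

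\end{document}
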